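# A short proof of support stability for ℓ₁ minimization with non-smooth losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degraux, Peyré, Fadili and Jacques gave a closed formula and an exact support for the small-noise solution of ℓ₁ minimization under an ℓ₁, ℓ₂ or ℓ∞ data constraint. We give a three-step proof of the two non-smooth cases. It works for all polyhedral norms at once and uses only linear programming duality. The printed theorem omits conditions that its original proof uses, and it is false without them. For polyhedral norms, its conclusion holds exactly when the minimal-norm certificate is unique. For ℓ₂ the formula needs a correction, which we also prove. Thus we prove the theorem in every instance in which it is true.

## 1. The theorem, earlier work, and what is new

### Setting

Fix a norm $\|\cdot\|$ on $\mathbb R^m$, with dual norm $\|\cdot\|_*$. In [1] these are $\ell_\alpha$ and $\ell_\beta$, where $1/\alpha+1/\beta=1$. Let $\Phi\in\mathbb R^{m\times n}$ and $x_0\ne0$. Put $I=\operatorname{supp}x_0$ and $\underline x=\min_{i\in I}|x_{0,i}|$. For $y=\Phi x_0+w$, consider

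$$\min_x\ \|x\|_1\quad\text{subject to}\quad\|y-\Phi x\|\le\tau. \tag{P}$$

Let $Q=\{q:\|\Phi^*q\|_\infty\le1\}$. A *certificate* is a vector $q\in Q$ with $(\Phi^*q)_I=\operatorname{sign}x_{0,I}$. One exists exactly when $x_0$ is *identifiable*, that is, solves (P) for $w=0$ and $\tau=0$. A certificate is *minimal* if it has the least dual norm.

Fix a minimal certificate $p$, which is necessarily nonzero. Define

$$\eta=\Phi^*p,\qquad J=\{j:|\eta_j|=1\}\supseteq I,\qquad F=\{u:\|u\|\le1,\ \langle p,u\rangle=\|p\|_*\}.$$

The set $J$ is the *extended support*, and $F$ is the subdifferential of $\|\cdot\|_*$ at $p$. Let $T=(F-F)^\perp$. Then $p\in T$, and the orthogonal projector $P_T$ maps $F$ to a single point $e$. Writing $\Phi_J$ for the columns indexed by $J$ and $^+$ for the pseudo-inverse, put

$$M=P_T\Phi_J,\qquad v=M^+e .$$

The hypothesis and conclusion of Theorem 1 of [1], stated there for $\alpha\in\{1,2,\infty\}$, are as follows.

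> **(H)** $p$ is a minimal certificate and $M$ is injective.
>
> **(C)** There are $c_1,c_2>0$, depending only on $\Phi$ and $p$, such that whenever
> $$\|w\|<c_1\tau\quad\text{and}\quad\tau\le c_2\,\underline x, \tag{1}$$
> the vector
> $$x_J=x_{0,J}+M^+w-\tau v,\qquad x_{J^c}=0 \tag{2}$$
> solves (P) and has support exactly $J$.

### Earlier work

For the penalized quadratic loss, the analogous result is due to Fuchs [2] when $J=I$. Duval and Peyré [3] extended it to general $J$, assuming $v_j\ne0$ on $J\setminus I$. For smooth losses, Fadili, Malick and Peyré [4] localize the support without nondegeneracy assumptions. For the ℓ∞ loss, Brauer, Lorenz and Tillmann [5] construct a solution path that is piecewise linear in $\tau$.

The only proof of (C) for non-smooth losses that I know is that of [1]. It uses a Lagrange multiplier lemma and an invertibility lemma. It then verifies (2) in coordinates, separately for ℓ∞ and ℓ₁. Each case needs three chains of operator-norm estimates: for the signs on $I$, for the signs on $J\setminus I$, and for feasibility.

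That proof also uses three conditions absent from (H), listed in Section 5.2. Some addition is unavoidable: Section 5.1 shows that **(H) alone does not imply (C) for any of the three norms**.

### Results

**Theorem 1 (polyhedral losses, including ℓ₁ and ℓ∞).** Suppose the unit ball of $\|\cdot\|$ is a polytope, and assume (H).

- **(a)** There are $c_1,c_2>0$, depending only on $\Phi$ and $p$, with the following property. If (1) holds and $p$ maximizes $\langle w,\cdot\rangle$ among minimal certificates, then (2) is the unique solution of (P).
- **(b)** If $p$ is the only minimal certificate, then (C) holds, the solution is unique, and $\operatorname{sign}x_J=\eta_J$.
- **(c)** If $p$ is not the only minimal certificate, then (C) is false.

**Theorem 2 (ℓ₂ loss).** Assume (H), and let $\Pi=\mathrm{Id}-\Phi_J\Phi_J^+$. If $v_j\ne0$ on $J\setminus I$, then (C) holds, with a unique solution, after $\tau$ in (2) is replaced by

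$$\sigma=\sqrt{\tau^2-\|\Pi w\|_2^2}.$$

The unmodified statement (C) holds if and only if $v_j\neq0$ on $J\setminus I$ and $|J|=m$.

The main contribution is the proof of Theorem 1, which derives (2) instead of verifying it. Because we start from an actual solution, there is no feasibility to check. Exactness of the support then follows because a surjective linear map is open. This removes both lemmas, all six chains of estimates, and the distinction between ℓ₁ and ℓ∞.

The exact criterion in (b) and (c), the uniqueness of the solution, and the extension to all polyhedral norms also go beyond [1]. Theorem 2 adapts the argument of [2, 3], and I claim no new method for it.

## 2. Duality

Put $L(q)=\langle y,q\rangle-\tau\|q\|_*$. For $q\in Q$ and a feasible $x$ with residual $r=y-\Phi x$, expansion gives

$$\|x\|_1-L(q)=\sum_j\bigl(|x_j|-(\Phi^*q)_jx_j\bigr)+\bigl(\tau\|q\|_*-\langle q,r\rangle\bigr). \tag{3}$$

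Every term on the right is nonnegative. If $q$ is a certificate, then

$$L(q)=\|x_0\|_1+\langle w,q\rangle-\tau\|q\|_*. \tag{4}$$

We use two textbook facts [6, Chapters 7–8]:

- If a linear program has an optimal solution, so does its dual, with the same value.
- A linear function that attains its maximum on a polyhedron containing no line attains it at a vertex.

For a polyhedral norm, (P) is a linear program. Its dual maximizes $\langle y,q\rangle-\tau t$ over $\{(q,t):q\in Q,\ \|q\|_*\le t\}$. This polyhedron contains no line and does not depend on $(y,\tau)$. Let $V\subset Q$ be the finite set of $q$-components of its vertices. Whenever (P) is feasible,

$$\min(\mathrm P)=\max_{q\in V}L(q). \tag{5}$$

## 3. Proof of Theorem 1

Step 1 is an instance of a classical principle: a small perturbation of a linear program's objective selects among its original optimal solutions (see Mangasarian and Meyer [7]). We prove what we need directly.

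Let $\delta$ be the smallest positive number of the form $1\pm(\Phi^*q)_j$ with $q\in V$, and set $c_2=\delta/(2\|p\|_*)$. Choose $c_1\in(0,1]$ so that

$$c_1\|q-p\|_*\le\|q\|_*-\|p\|_*$$

for the finitely many $q\in V$ with $\|q\|_*>\|p\|_*$. Let $(w,\tau)$ be as in (a). Since $\|w\|<\tau$, the point $x_0$ is feasible, so (P) has a solution.

**Step 1: $p$ is dual optimal.** Let $q\in V$. If $q$ is not a certificate, then $\operatorname{sign}(x_{0,i})(\Phi^*q)_i\le1-\delta$ for some $i\in I$. Hence

$$L(q)\le\langle x_0,\Phi^*q\rangle\le\|x_0\|_1-\delta\underline x\le\|x_0\|_1-2\tau\|p\|_*\le L(p).$$

If $q$ is a certificate, then (4) gives

$$L(p)-L(q)=\tau(\|q\|_*-\|p\|_*)-\langle w,q-p\rangle\ge0.$$

The inequality holds by the choice of $c_1$ if $q$ is not minimal, and by hypothesis if it is. By (3) and (5), $\min(\mathrm P)=L(p)$.

**Step 2: the formula is forced.** Let $x$ be any solution. All terms of (3) vanish for $q=p$, so

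$$\operatorname{supp}x\subseteq J,\qquad \eta_jx_j\ge0\ \ (j\in J),\qquad r\in\tau F. \tag{6}$$

Apply $P_T$ to $r=w-\Phi_J(x_J-x_{0,J})$ to obtain

$$M(x_J-x_{0,J})=P_Tw-\tau e. \tag{7}$$

By injectivity $M^+=(M^*M)^{-1}M^*$, so $M^+M=\mathrm{Id}$ and $M^+P_T=M^+$. Applying $M^+$ to (7) gives (2). This proves (a).

**Step 3: no entry on $J$ vanishes.** Suppose $p$ is the only minimal certificate, and fix $\tau$. Then (2) and (6) hold on the whole open ball $\|w\|<c_1\tau$. Since $M^+$ is onto $\mathbb R^J$, the map $w\mapsto x_J$ sends this ball to an open set. By (6), that set lies in the closed orthant $\{\eta_jx_j\ge0,\ j\in J\}$, and therefore in its interior. This proves (b). ∎

**The converse (c).** Suppose (C) holds, and fix a small $\tau>0$. Let $f(w)$ be the optimal value of (P). The solution (2) is affine in $w$ and has no zero entry on $J$, so $f$ is affine near $0$. Step 1 at $w=0$ gives $f(0)=\|x_0\|_1-\tau\|p\|_*$. For any minimal certificate $q$, (3) and (4) now give

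$$f(w)\ge f(0)+\langle w,q\rangle .$$

Thus $q=\nabla f(0)$, and there is only one minimal certificate. ∎

## 4. Proof of Theorem 2

Here $\|\cdot\|$ is Euclidean, $T=\mathbb R^m$, $M=\Phi_J$ and $e=p/\|p\|$.

If $M^*h=0$, then $p\pm\varepsilon h$ are certificates for small $\varepsilon$, so minimality gives $\langle p,h\rangle=0$. Thus $p\in\operatorname{Im}M$ and $Mv=e$.

For $j\in J\setminus I$, use surjectivity of $M^*$ to choose $h$ such that $M^*h$ equals $-\eta_j$ at $j$ and $0$ elsewhere. Then $p+\varepsilon h$ is a certificate for small $\varepsilon>0$, so

$$0\le\langle e,h\rangle=-\eta_jv_j. \tag{8}$$

Set $c_2=1/(2\|M^+\|)$. By continuity, choose $c_1\in(0,\tfrac12]$ so that $\|z\|<2c_1$ implies

- $|(M^+z)_j|<|v_j|$ for every $j\in J$ with $v_j\ne0$;
- $\bigl|\bigl(\Phi^*(p+\|p\|\Pi z)\bigr)_j\bigr|<1$ for every $j\notin J$.

Under (1) we have $\sigma\ge\tau/2$, so $z=w/\sigma$ qualifies. Assume $v_j\ne0$ on $J\setminus I$, and put

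$$x_J=x_{0,J}+\sigma(M^+z-v),\qquad x_{J^c}=0,\qquad q=p+\|p\|\Pi z.$$

Then $\operatorname{sign}x_J=\eta_J$. On $J\setminus I$ this follows from (8) and the choice of $c_1$. On $I$ it follows from

$$\|x-x_0\|=\|M^+(w-\sigma e)\|<2\tau\|M^+\|\le\underline x .$$

The residual $r=\Pi w+\sigma e$ has norm $\tau$ and is a positive multiple of $q$. Also, $\Phi^*q$ equals $\eta$ on $J$ and has entries of modulus less than $1$ elsewhere. So $q\in Q$, the right side of (3) vanishes, and $x$ is optimal. By (3) again, every solution is supported in $J$ and has residual $\tau q/\|q\|$. Injectivity of $M$ gives uniqueness.

Finally, consider the unmodified vector (2). At $w=0$ it has support $J$ only if $v_j\ne0$ on $J\setminus I$. Its residual has squared norm $\tau^2+\|\Pi w\|^2$, so it is feasible for all small $w$ only if $\Pi=0$, that is, $|J|=m$. Conversely, $\Pi=0$ gives $\sigma=\tau$. ∎

## 5. Comparison with the original statement

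The proofs are complete. This section shows that the printed statement needs repair, that our hypothesis is equivalent to those used in the original proof, and that it holds generically.

### 5.1 Counterexamples to the printed statement

Take $x_0=(1,0)$ and $|\varepsilon|<\tau<1$. In each example (H) holds with $J=\{1\}$ and $T=\mathbb R^2$. Appending zero columns makes the examples underdetermined.

**ℓ₁ loss.** Let $\Phi=\operatorname{diag}(1,2)$ and $w=(0,\varepsilon)$. The certificates are $(1,t)$ with $|t|\le\frac12$, and all are minimal. Take $p=(1,0)$. Every feasible $x$ satisfies

$$\|x\|_1=|1-r_1|+\tfrac12|\varepsilon-r_2|\ge1-\tau+\tfrac12|\varepsilon|+\tfrac12|r_2|.$$

Hence the unique solution is $(1-\tau,\varepsilon/2)$. Its support differs from $J$ for every $\varepsilon\ne0$.

**ℓ∞ loss.** Let $\Phi=\begin{pmatrix}1&2\\1&-2\end{pmatrix}$, $w=(\varepsilon,-\varepsilon)$ and $p=(\frac12,\frac12)$. Since $\max(|a+b|,|a-b|)=|a|+|b|$, problem (P) is the same as in the first example.

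**ℓ₂ loss.** Use the data of the first example. Formula (2) gives $(1-\tau,0)$, with residual $(\tau,\varepsilon)$. This is infeasible for $\varepsilon\neq0$.

### 5.2 The conditions used in the original proof

For $\alpha\in\{1,\infty\}$, the proof in [1] uses the following conditions in addition to (H).

1. $\operatorname{Im}M=T$. This is the assumed invertibility of $\Phi_{S,J}$ or $\widetilde\Phi$ there.
2. $v_j\ne0$ on $J\setminus I$. This is $\underline v>0$ there.
3. $\Phi_Jv$ lies in the relative interior of $F$. This is $\mu<1$ for ℓ∞ and $\underline z>0$ for ℓ₁.

**Proposition 3.** For a polyhedral norm under (H), conditions 1–3 hold if and only if $p$ is the only minimal certificate.

*Proof.* Suppose $p$ is unique. Equation (7), valid for all small $w$, gives condition 1. Theorem 1(b) at $w=0$ gives condition 2. For small $w\in T^\perp=\operatorname{span}(F-F)$ we have $M^+w=0$, so (6) reads $\tau\Phi_Jv+w\in\tau F$. This gives condition 3.

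Conversely, assume conditions 1–3 and put $u=\Phi_Jv$. By (2) and (6) at $w=0$, we have $v_j=-\eta_j|v_j|$ on $J\setminus I$. For any minimal certificate $q$,

$$0\ge\langle u,q\rangle-\|q\|_*=\langle u,q-p\rangle=\sum_{j\in J\setminus I}|v_j|\bigl(1-\eta_j(\Phi^*q)_j\bigr)\ge0.$$

So equality holds throughout. Condition 2 gives $\Phi_J^*(q-p)=0$. The form $\langle\cdot,q\rangle$ attains its maximum over $F$ at the relative interior point $u$, so it is constant on $F$ and $q\in T$. Thus $q-p\in T\cap\ker M^*$, which is $\{0\}$ by condition 1. ∎

### 5.3 The hypotheses hold generically

**Proposition 4.** Fix a polyhedral norm or the ℓ₂ norm. For Lebesgue-almost every $\Phi$, every nonzero identifiable $x_0$ satisfies (H) and the additional hypothesis: uniqueness of $p$ in the polyhedral case, and $v_j\ne0$ on $J\setminus I$ for ℓ₂.

*Proof.* Fix a subspace $U\subseteq\mathbb R^m$, a nonzero $a\in U$, and an index set $K$. Outside a proper algebraic set of matrices $\Phi$, the map $P_U\Phi_K:\mathbb R^K\to U$ has three properties:

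- it has full rank;
- its range misses $a$ if $|K|<\dim U$;
- the range of its adjoint misses $\{\pm1\}^K$ if $|K|>\dim U$.

The last two hold because a generic matrix with more rows than columns keeps full column rank when a fixed nonzero column is appended.

*Polyhedral case.* For each nonempty proper face $G$ of the unit ball, let $T_G=(G-G)^\perp$ and let $e_G$ be the projection of $G$ onto $T_G$. It is nonzero because $0\notin\operatorname{aff}G$. Assume the three properties for the finitely many triples $(T_G,e_G,K)$.

Take $w=0$ and $0<\tau\le c_2\underline x$, noting that $c_2$ is the same for all minimal certificates. Fix a solution $x$. Let $K=I\cup\operatorname{supp}x$, and let $G$ be the smallest face containing $r/\tau$.

The derivation of (6) did not use injectivity. Hence every minimal certificate $p$ satisfies $K\subseteq J$ and $G\subseteq F$, and so $T\subseteq T_G$. Since $\eta_J=M^*p$ and $\tau e_G=P_{T_G}\Phi_K(x_0-x)_K$, we obtain

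$$|K|\le|J|\le\dim T\le\dim T_G\le|K|.$$

Therefore $J=K$, $T=T_G$, and $M$ is a bijection onto $T$. So $p$ is the only solution in $T_G$ of $\Phi_K^*p=\eta_K$. The signs of $x_0$ and $x$ determine $\eta_K$, so $p$ is unique.

*Euclidean case.* The first and third properties, with $U=\mathbb R^m$, give $|J|\le m$ and (H). Suppose $v_j=0$ for some $j\in J\setminus I$, and let $K=J\setminus\{j\}$. Since $Mv=e$, we have $p\in\operatorname{Im}\Phi_K$, and so $p=(\Phi_K^*)^+\eta_K$. The column $\Phi_j$ then satisfies

$$\langle\Phi_j,(\Phi_K^*)^+\eta_K\rangle=\pm1 .$$

For fixed other columns, this confines $\Phi_j$ to a null set. There are only finitely many choices of $(j,K,\eta_K)$. ∎
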